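\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,eucal,hyperref}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
{\theoremstyle{definition}
 \newtheorem{dfn}[subsubsection]{Definition}
 \newtheorem{exm}[subsubsection]{Example}
}
\newcommand{\Cat}{\mathtt{Cat}}
\newcommand{\Corr}{\mathtt{Corr}}
\newcommand{\Ret}{\mathtt{Ret}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Left}{\mathbf{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Dwyer-Kan localization and base change}
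\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for Dwyer-Kan localization of a
family of $\infty$-categories to commute with base change. The family is an
arbitrary functor. We deduce the optimal form of Hinich's theorem on
localization in families, and of his Key lemma: a functor is a universal
localization if and only if its categories of liftings of simplices are weakly
contractible in dimensions $\le1$ and acyclic in all dimensions. No dimension
can be omitted from this criterion.
\end{abstract}
\maketitle

\section*{Introduction}

Localization $\cL$ of $\infty$-categories is a left adjoint, and in general it
does not respect fiber products. Hinich's paper \cite{H.L} contains two results
saying that sometimes it does. The first, Proposition 2.1.4, concerns a
cocartesian fibration $f:(C,V)\to(D,W)$ of marked $\infty$-categories. Suppose
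that the cocartesian liftings of $W$ are marked, that all transport functors
preserve the markings, and that those along $W$ induce equivalences of the
localized fibers. Then $\cL(f)$ is a cocartesian fibration whose fibers are the
localized fibers of $f$. The second, Key lemma 1.3.6, says that a functor
$C\to D$ is a localization if the category $C_\sigma$ of liftings of each simplex
$\sigma$ of $D$ is weakly contractible. Both hypotheses are stable under base
change. The aim of this paper is to find the weakest hypotheses of this kind.

The first result has been extended several times in the case where only
equivalences are marked in the base. Nikolaus and Scholze \cite{NS}, A.14, allow
transport functors which do not preserve the markings but have compatible derived
functors. Hinich \cite{H.D}, 4.5, gives a condition of this type which is necessary
and sufficient for cocartesian fibrations. Hinich and Moerdijk \cite{HM} treat
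locally cocartesian fibrations whose transport functors preserve the markings. All
these results assume that transport functors exist. We make no assumption on $f$.

In Section~\ref{sec:fiber} the base is unmarked. We assign to each simplex
$\sigma$ of $D$ a bimodule $E_\sigma$ over the localized fibers, built from
$C_\sigma$. Theorem~\ref{thm:fiber} says that localization commutes with all
unmarked base changes if and only if these bimodules satisfy a pushout condition
in dimension $2$, a condition on fundamental groupoids in dimension $3$, and a
homological condition in dimensions $\ge3$.

As an application we get, in \ref{crl:key}, the exact form of the Key lemma. All
base changes of $f$ are localizations if and only if $C_\sigma$ is weakly
contractible for $\dim\sigma\le1$ and {\sl acyclic} for all $\sigma$. The preprint
\cite{H.K} announces a version of the converse of the Key lemma, as well as a
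reduction of its hypothesis to simplices of dimension $\le1$.
Example~\ref{exm:key} shows that the literal converse is false, and that for
arbitrary functors no bound on the dimension is possible.

In Section~\ref{sec:marked} we allow arbitrary markings, both on the base and on
the categories mapping to it. Theorem~\ref{thm:marked} gives local conditions which
hold if and only if localization preserves all base changes of $f$ up to retracts.
The retracts are not needed if the localized fibers are idempotent complete. In
general no local condition can remove them; Proposition~\ref{prp:local} describes
exactly the bases over which this happens.

Section~\ref{sec:coc} returns to the original theorem. In
Theorem~\ref{thm:coc} we characterize the functors for which the conclusion of
\cite{H.L}, 2.1.4, holds after every base change. Note that all our criteria concern
classes of base changes. We have no criterion for one given pullback square.

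\section{Families over an unmarked base. Key lemma}
\label{sec:fiber}

In this section only arrows in the fibers are inverted. The main result is stated
in \ref{ss:statement}. We prove it first over a simplex, localizing one fiber at a
time, and then glue the simplices together.

\subsection{Notation}

\subsubsection{Marked categories}
From now on ``category'' means $\infty$-category. We write $\cS$ for the category
of spaces, $\cP(A)$ for presheaves on $A$, and $|A|$ for the classifying space of
$A$. A marked category $(C,V)$ is a category with a subcategory containing all
equivalences.\footnote{In \cite{H.L} the markings are saturated. Our results are
valid in that convention as well, with the same proofs.} The minimal and maximal
markings are denoted $C^\flat$ and $C^\sharp$. The localization is $\cL(C,V)$, or
just $\cL(C)$. The functor $C\to\cL(C)$ is essentially surjective, and
$\Fun(\cL(C),T)$ is the full subcategory of $\Fun(C,T)$ spanned by the functors
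inverting $V$. In particular, $\cL(C\times K^\flat)=\cL(C)\times K$.

Let $f:(C,V)\to(D,W)$ and $g:(D',W')\to(D,W)$ preserve the markings. The base change
$f':C'\to D'$ has $C'=C\times_DD'$, with an arrow marked if both its projections
are. We study the functor
\begin{equation}\label{eq:theta}
\theta_g:\cL(C')\longrightarrow\cL(C)\times_{\cL(D)}\cL(D').
\end{equation}
For a simplex $\sigma:[n]\to D$ we denote by $\sigma^*C$ the base change to
$[n]^\flat$ and by $C_\sigma$ its category of sections. For $n=0$ this is the
marked fiber $C_d$, and we put $B_d=\cL(C_d)$.

\subsubsection{Bimodules}
A bimodule from $A$ to $B$ is a functor $A^\op\times B\to\cS$. The tensor product
$M\otimes_BN$ is the coend; it preserves colimits in each argument. We write $B$
also for the bimodule $\Map_B$ and for its restrictions along functors to $B$.
Thus, the left Kan extension of $M\in\cP(A)$ along $A\to B$ is $B\otimes_AM$.
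Properties of spaces are applied to bimodules pointwise.

\subsubsection{Flat functors}
\label{sss:flat}
A functor $X\to D$ and an arrow $\alpha:d\to d'$ define a bimodule $M_\alpha$ from
$X_d$ to $X_{d'}$, the fiber of $\Map_X(x,y)\to\Map_D(d,d')$ at $\alpha$. By
\cite{AF}, Lemma 1.11, the following are equivalent.
\begin{itemize}
\item For all composable $\alpha,\beta$ the composition
$M_\alpha\otimes M_\beta\to M_{\beta\alpha}$ is an equivalence.
\item For each $[2]\to D$ the base change of $X$ is the pushout of its restrictions
to $\{0,1\}$ and $\{1,2\}$ along the fiber at $1$.
\item Base change $(\Cat_\infty)_{/D}\to(\Cat_\infty)_{/X}$ preserves colimits.
\end{itemize}
Such functors are called {\sl flat}, or exponentiable. A functor is a cocartesian
fibration if and only if it is flat and locally cocartesian (\cite{AF}, Main
Theorem 2).

\subsubsection{Acyclic maps}
\label{sss:acyclic}
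A map $R\to Q$ of spaces over $P$ is a {\sl homology equivalence over $P$} if it
induces isomorphisms on homology with coefficients in each local system of abelian
groups on $P$. A space is {\sl acyclic} if it has the integral homology of a point,
and a map is acyclic if its fibers are. A map $R\to P$ is acyclic if and only if it
is a homology equivalence over $P$, and if and only if it is an epimorphism, that
is, $P\sqcup^RP\to P$ is an equivalence. An acyclic map which is injective on all
fundamental groups is an equivalence. See \cite{HH} and \cite{Ra}, Theorem 2.1. We
write $\Pi P$ for the fundamental groupoid of $P$, regarded as a space.

\subsection{Bimodules of a family}

Let $f:(C,V)\to(D,W)$ be a functor of marked categories. Let $\sigma$ be a simplex
$d_0\xrightarrow{\alpha_1}\cdots\xrightarrow{\alpha_n}d_n$ of $D$, $n\ge1$. We denote
by $\gamma:d_0\to d_n$ its long edge and by $\sigma'$ its face opposite to $d_0$.

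\begin{dfn}
The bimodule $E_\sigma$ from $B_{d_0}$ to $B_{d_n}$ is given by
\begin{equation}\label{eq:E}
E_\sigma(x,y)=\bigl|(B_{d_0})_{x/}\times_{B_{d_0}}C_\sigma
\times_{B_{d_n}}(B_{d_n})_{/y}\bigr|.
\end{equation}
\end{dfn}

\begin{lem}
In terms of the bimodules $M_\alpha$ of $C\to D$, one has
\begin{equation}\label{eq:tensor}
E_\sigma=B_{d_0}\otimes_{C_{d_0}}M_{\alpha_1}\otimes_{C_{d_1}}\cdots
\otimes_{C_{d_{n-1}}}M_{\alpha_n}\otimes_{C_{d_n}}B_{d_n}.
\end{equation}
\end{lem}
\begin{proof}
Let $G\to A$ be a cocartesian fibration and $R\to A$ the right fibration of a
presheaf $r$. The left Kan extension of the terminal functor along $G\to A$ is
$h(a)=|G_a|$, so $|G\times_AR|=h\otimes_Ar$. Apply this successively to
$G_k=(B_{d_0})_{x/}\times_{B_{d_0}}C_{\sigma|_{[k]}}\to C_{d_k}$. The fiber of
$G_{k+1}$ at $c$ is the product of $G_k$, over $C_{d_k}$, with the right fibration of
$M_{\alpha_{k+1}}(-,c)$. At the last step take $r=B_{d_n}(-,y)$.
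\end{proof}

For $n\ge2$ there are two natural maps
\begin{equation}\label{eq:span}
E_\gamma\xleftarrow{\ \mu_\sigma\ }E_\sigma\xrightarrow{\ \delta_\sigma\ }
E_{\alpha_1}\otimes_{B_{d_1}}E_{\sigma'}.
\end{equation}
The first restricts a section to the long edge; in (\ref{eq:tensor}) it is the
composition in $C$. The second is induced by $C_{d_1}\to B_{d_1}$. Below, tensor
products of the $E$'s are always taken over the localized fibers.

\subsection{The criterion}
\label{ss:statement}

Here is the first condition.
\begin{itemize}
\item[(L1)] For each $2$-simplex $\sigma$, the map from $E_\gamma$ to the pushout of
(\ref{eq:span}) is an equivalence.
\end{itemize}
It provides a multiplication $m:E_{\alpha_1}\otimes E_{\alpha_2}\to E_\gamma$ with
$m\delta_\sigma=\mu_\sigma$. For a $3$-simplex $\sigma$ we then have two maps of
bimodules under $E_\sigma$,
$$m(m\otimes1),\ m(1\otimes m):
E_{\alpha_1}\otimes E_{\alpha_2}\otimes E_{\alpha_3}\longrightarrow E_\gamma;$$
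they are described in detail in \ref{sss:translate}. The other two conditions are
as follows.
\begin{itemize}
\item[(L2)] For each $3$-simplex $\sigma$, these two maps become pointwise homotopic
under $E_\sigma$ after composition with $E_\gamma\to\Pi E_\gamma$.
\item[(L3)] For each simplex $\sigma$ of dimension $\ge3$, the map $\delta_\sigma$ is a
homology equivalence over $E_\gamma$. Its target is mapped to $E_\gamma$ by
$m(1\otimes\mu_{\sigma'})$.
\end{itemize}
In dimension $2$ the assertion of (L3) follows from (L1) by excision.

\begin{thm}\label{thm:fiber}
For a functor $f:(C,V)\to D^\flat$ the following are equivalent.
\begin{itemize}
\item[(a)] The functor $\theta_g$ is an equivalence for each $g:D'^\flat\to D^\flat$.
\item[(b)] Conditions {\rm(L1)--(L3)} hold.
\end{itemize}
In this case $\cL(C)\to D$ has fibers $B_d$, bimodules $E_\alpha$ and composition $m$.
\end{thm}

The proof occupies \ref{ss:one} and \ref{ss:proof}. The criterion is simpler if the
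localized family is required to be flat. Consider the conditions
\begin{itemize}
\item[(F1)] For each $2$-simplex $\sigma$, both $E_\gamma$ and
$E_{\alpha_1}\otimes E_{\alpha_2}$ map to the pushout of (\ref{eq:span}) by
equivalences.
\item[(F2)] For each simplex $\sigma$ of dimension $\ge3$, the map $\mu_\sigma$ is
acyclic.
\end{itemize}

\begin{crl}\label{crl:flat}
A functor $f:(C,V)\to D^\flat$ satisfies {\rm(F1)} and {\rm(F2)} if and only if it
satisfies \ref{thm:fiber}{\rm(a)} and $\cL(f)$ is flat. If $f$ itself is flat, these
conditions just say that $\delta_\sigma$ is an equivalence for all $2$-simplices.
\end{crl}
\begin{proof}
Condition (F1) means that (L1) holds and all $m$ are equivalences. So it is enough
to show that, given (F1), condition (F2) is equivalent to (L2) together with (L3).

For a $2$-simplex, (F1) gives $E_\gamma\sqcup^{E_\sigma}E_\gamma=E_\gamma$, so
$\mu_\sigma$ is acyclic. In general $\mu_\sigma=m(1\otimes\mu_{\sigma'})\delta_\sigma$.
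Tensor product preserves pushouts, hence epimorphisms. Therefore, if $\mu_{\sigma'}$ is
acyclic, then $\mu_\sigma$ is acyclic precisely when $\delta_\sigma$ is a homology
equivalence over $E_\gamma$. By induction, (F2) is equivalent to (L3). For a
$3$-simplex, $m(m\otimes1)$ is an equivalence, so (F2) makes
$E_\sigma\to E_{\alpha_1}\otimes E_{\alpha_2}\otimes E_{\alpha_3}$ an epimorphism. This
implies (L2).

If $f$ is flat, all $\mu_\sigma$ are equivalences by (\ref{eq:tensor}).
\end{proof}

\begin{exm}\label{exm:lcc}
Let $f$ be locally cocartesian, with transport functors $\alpha_!$ preserving the
markings. Then (\ref{eq:tensor}) gives
$E_\sigma(x,y)=B_{d_n}(\alpha_{n!}\cdots\alpha_{1!}x,y)$. All $\delta_\sigma$ are
equivalences, so (L1)--(L3) hold. Thus $\cL(f)$ is locally cocartesian with fibers
$B_d$; this is the theorem of \cite{HM}. Conditions (F1) and (F2) hold if and only if
the canonical maps $(\beta\alpha)_!c\to\beta_!\alpha_!c$ become equivalences in the
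localized fibers.
\end{exm}

\subsection{Localization of one fiber}
\label{ss:one}

The next lemma is a special case of a theorem of Haine, Ramzi and Steinebrunner,
\cite{HRS}, 0.1. This case has a short direct proof.

\begin{lem}\label{lem:hrs}
Let $u:A\to C$ be fully faithful, let $A\to B$ be a localization, and put
$C'=C\sqcup^AB$. Then $B\to C'$ is fully faithful. For $x,y\in C$ and $b\in B$ one has
$C'(b,y)=(B\otimes_AC)(b,y)$ and $C'(x,b)=(C\otimes_AB)(x,b)$. The square of
$C$-bimodules
$$
\begin{CD}
C\otimes_AC@>>>C'\otimes_BC'\\
@VVV@VVV\\
C@>>>C'
\end{CD}
$$
is a pushout.
\end{lem}
\begin{proof}
The full subcategory $\cP(C')\subset\cP(C)$ consists of the presheaves $F$ such that
$u^*F$ lies in $\cP(B)\subset\cP(A)$. Let $\lambda=B\otimes_A-$ be the reflection onto
$\cP(B)$. For $F\in\cP(C)$ put
$$F'=F\sqcup^{u_!u^*F}u_!\lambda u^*F.$$
Since $u^*u_!=\id$, one has $u^*F'=\lambda u^*F$, so $F'\in\cP(C')$. For $G\in\cP(C')$
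the map $\Map(u_!\lambda u^*F,G)\to\Map(u_!u^*F,G)$ is an equivalence. Hence $F'$ is the
reflection of $F$ onto $\cP(C')$.

For $F=C(-,y)$ this reflection is $C'(-,y)$. We get the formula for $C'(b,y)$ and, taking
$y\in A$, the full faithfulness. The formula for $C'(x,b)$ is dual. Together they give
$C\otimes_AB\otimes_AC=C'\otimes_BC'$, so the square is the pushout defining $F'$.
\end{proof}

In particular, the passage from $C$ to $C'$ commutes with restriction to a full
subcategory containing $A$.

\subsubsection{}
Now let $C$ be a marked category over $[n]^\flat$. For $S\subset[n]$ let $C^S$ be its
localization at the marked arrows in the fibers over $S$; the other fibers keep their
markings. By the lemma, the fiber of $C^S$ at $i$ is $B_i$ for $i\in S$ and $C_i$
otherwise, and $C^S|_\rho=(C|_\rho)^S$ for $S\subset\rho\subset[n]$.

For a subset $\tau\subset[n]$ with at least two elements, let $E^S_\tau$ be the bimodule
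$E_\tau$ of $C^S$. We omit $S$ if it is empty and write, for instance, $E^{12}_{023}$
for $E^{\{1,2\}}_{\{0,2,3\}}$. Fix the ends $j<k$ of $\tau$. By (\ref{eq:E}), the
$E^S_\tau$ form a functor on the poset of pairs $(\tau,S)$, with arrows shrinking $\tau$
and enlarging $S$. All unnamed maps below come from this functor.

\begin{lem}\label{lem:step}
Let $\tau$ have ends $j<k$, and let $i\notin S$.
\begin{itemize}
\item[(1)] If $i\le j$ or $i\ge k$, then $E^S_\tau\to E^{S\cup i}_\tau$ is an equivalence.
\item[(2)] If $j<i<k$ and $i\in\tau$, then
$E^{S\cup i}_\tau=E^S_{\tau\cap[j,i]}\otimes_{B_i}E^S_{\tau\cap[i,k]}$.
\item[(3)] If $j<i<k$ and $i\notin\tau$, the following square is a pushout.
$$
\begin{CD}
E^S_{\tau\cup i}@>>>E^{S\cup i}_{\tau\cup i}\\
@VVV@VVV\\
E^S_\tau@>>>E^{S\cup i}_\tau
\end{CD}
$$
\item[(4)] $E^S_{jk}$ is the bimodule of arrows from $B_j$ to $B_k$ in
$\cL(C|_{S\cup\{j,k\}})$.
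\end{itemize}
\end{lem}
\begin{proof}
Apply \ref{lem:hrs} to the fiber of $C^S$ at $i$. Write $M_{ab}$ and $M'_{ab}$ for the
bimodules of $C^S$ and $C^{S\cup i}$. If $i<a$ or $i>b$, the top row of the square in
\ref{lem:hrs} is empty, so $M'_{ab}=M_{ab}$. Next, $M'_{ai}=M_{ai}\otimes_{C_i}B_i$ and
$M'_{ib}=B_i\otimes_{C_i}M_{ib}$. For $a<i<b$, the bimodule $M'_{ab}$ is the pushout of
$$M_{ab}\longleftarrow M_{ai}\otimes_{C_i}M_{ib}\longrightarrow
M'_{ai}\otimes_{B_i}M'_{ib}.$$
Substituting this in (\ref{eq:tensor}) gives (1)--(3). By (1),
$E^S_{jk}=E^{S\cup\{j,k\}}_{jk}$, which gives (4).
\end{proof}

\subsubsection{}
\label{sss:translate}
We express the conditions in this notation. By (2) and (3), condition (L1) for
$\{j<i<k\}$ says that $E_{jk}\to E^i_{jk}$ is an equivalence, and $m$ is the map
$E^i_{jik}\to E^i_{jk}\simeq E_{jk}$. Condition (L3) for a face $\tau$ with ends $j,k$
and second vertex $i$ says that $E_\tau\to E^i_\tau$ is a homology equivalence over
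$E^i_{jk}$. The two maps in (L2), for the face $\{0,1,2,3\}$, are the zigzags
\begin{equation}\label{eq:ab}
\begin{aligned}
a:\ &E^{12}_{0123}\to E^{12}_{023}\xleftarrow{\sim}E^2_{023}\to E^2_{03}
\xleftarrow{\sim}E_{03},\\
b:\ &E^{12}_{0123}\to E^{12}_{013}\xleftarrow{\sim}E^1_{013}\to E^1_{03}
\xleftarrow{\sim}E_{03}.
\end{aligned}
\end{equation}
The backward arrows are equivalences by (L1) and (2). Both zigzags lie under $E_{0123}$
and over $E^{12}_{03}$.

\subsection{Proof of \ref{thm:fiber}}
\label{ss:proof}

\begin{prp}\label{prp:simplex}
For a marked category $C$ over $[n]^\flat$ the following are equivalent.
\begin{itemize}
\item[(a)] $\cL(C|_\tau)\to\cL(C)|_\tau$ is an equivalence for each $\tau\subset[n]$.
\item[(b)] Conditions {\rm(L1)--(L3)} hold for all faces of $[n]$.
\end{itemize}
\end{prp}

By \ref{lem:step}(4), condition (a) means that all maps $E_{jk}\to E^S_{jk}$ are
equivalences. We prove the proposition by induction on $n$. The case $n\le1$ is empty,
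and for $n=2$ both conditions are (L1). Let $n\ge3$, and put
$$C'=C^{\{1\}}|_{[n]\setminus1}.$$
The bimodule $E^S_\tau$ of $C'$ is $E^{S\cup1}_\tau$. For a face
$\tau=\{0<i<\dots<k\}$ of $[n]\setminus1$ with at least three vertices we will use the
square
\begin{equation}\label{eq:square}
\begin{CD}
E_\tau@>>>E^i_\tau\\
@VVV@VVV\\
E^1_\tau@>>>E^{1i}_\tau.
\end{CD}
\end{equation}
Its rows are the maps $\delta_\tau$ for $C$ and for $C'$. If $C$ satisfies (L1), the right
vertical arrow is an equivalence, since it is obtained by tensoring
$E_{0i}\to E^1_{0i}$ with $E_{\tau\setminus0}$.

\subsubsection{Proof that (a) implies (b)}
Condition (L1) is part of (a). The maps (\ref{eq:ab}) have the same composition with the
equivalence $E_{03}\to E^{12}_{03}$, which gives (L2).

By induction it remains to check (L3) for the face $[n]$. Both $C|_{[n]\setminus1}$ and
$C'$ satisfy (a). Hence, for $\tau=[n]\setminus1$, both rows of (\ref{eq:square}) are
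homology equivalences over $E^{12}_{0n}\simeq E^1_{0n}$. So is, then, $E_\tau\to E^1_\tau$.
Excision in the pushout \ref{lem:step}(3) gives the same for $E_{[n]}\to E^1_{[n]}$.

\subsubsection{Proof that (b) implies (a)}
By induction, applied to the proper faces, we need only prove that
$$E_{0n}\longrightarrow E^1_{0n}\longrightarrow E^{\{1,\dots,n-1\}}_{0n}$$
is an equivalence. The first map is an equivalence by (L1). The second one is, by
induction, if $C'$ satisfies (b). This is what we will verify.

Nothing changes for the faces not containing $0$. Let $\tau=\{0<i<\dots<k\}$ be as above.
Condition (L3) for $\tau\cup1$ and excision in \ref{lem:step}(3) show that
\begin{equation}\label{eq:star}
E_\tau\longrightarrow E^1_\tau\quad\text{is a homology equivalence over }E^1_{0k}.
\end{equation}

{\sl $C'$ satisfies (L1).} Rename the vertices of $\tau\cup1$ as $0,1,2,3$. We have to
prove that the map $\iota:E^1_{03}\to E^{12}_{03}$ is an equivalence. By
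\ref{lem:step}(3),
\begin{equation}\label{eq:two}
E^{12}_{03}=E^1_{03}\sqcup^{E^1_{023}}E^{12}_{023},\qquad
E^1_{023}=E_{023}\sqcup^{E_{0123}}E^1_{0123}.
\end{equation}
Consider (\ref{eq:square}) for $\tau=\{0,2,3\}$ as a square over $E^{12}_{03}$. The top
arrow is a homology equivalence over this space by (L1), the left one is by
(\ref{eq:star}), and the right one is an equivalence. So the bottom arrow is a homology
equivalence over it as well. By the first pushout in (\ref{eq:two}), $\iota$ is acyclic.

Put $P=E_{03}\simeq E^1_{03}$. To see that $\iota$ is injective on fundamental groups, we
extend $P\to\Pi P$ along $\iota$. On $E^{12}_{023}\simeq E^2_{023}$ we take the map $m$. We
need a homotopy between the two resulting maps $E^1_{023}\to\Pi P$. By the second
pushout in (\ref{eq:two}), it is enough to find homotopies under $E_{0123}$ between their
restrictions to $E_{023}$ and to $E^1_{0123}$. On $E_{023}$ both maps are $\mu$. On
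$E^1_{0123}$ they are the restrictions of $b$ and $a$ from (\ref{eq:ab}), so (L2) applies.
Thus $\iota$ is an equivalence by \ref{sss:acyclic}.

{\sl $C'$ satisfies (L3).} In (\ref{eq:square}) the top and left arrows are homology
equivalences over $E^{1i}_{0k}$, by (L3) for $C$ and by (\ref{eq:star}). The right arrow is
an equivalence. The bottom arrow is therefore a homology equivalence over $E^{1i}_{0k}$.

{\sl $C'$ satisfies (L2).} Let $\tau$ have four vertices. The zigzags (\ref{eq:ab}) for $C$
map to the corresponding zigzags $a',b'$ for $C'$. This map is an equivalence on their
sources and targets, by (L1) for $C$ and \ref{lem:step}(2). Hence $a'$ and $b'$ are
homotopic under $E_\tau$, as maps to $\Pi E^1_{0k}$. By (\ref{eq:star}), the map
$E_\tau\to E^1_\tau$ is surjective on $\pi_0$. Two isomorphisms between functors of ordinary
groupoids coincide if they agree on one object in each component. So the same homotopy is
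a homotopy under $E^1_\tau$.

This completes the proof of \ref{prp:simplex}.

\subsubsection{General base}
Assume \ref{thm:fiber}(a). Then each $\sigma^*C$ satisfies \ref{prp:simplex}(a), so
(L1)--(L3) hold.

Conversely, assume (L1)--(L3). For $\sigma:[n]\to D$ and $s:[r]\to[n]$, we claim that
$$\cL(s^*\sigma^*C)\longrightarrow s^*\cL(\sigma^*C)$$
is an equivalence. It is one on the fibers. By \ref{prp:simplex}, the restriction of the
source to an edge $j<k$ is the localization of the restriction of $s^*\sigma^*C$. If
$s(j)<s(k)$, the same holds for the target, again by \ref{prp:simplex}. If $s(j)=s(k)$, it
holds because $\cL(C_d\times[1]^\flat)=B_d\times[1]$. This proves the claim.

We now glue, as in \cite{H.D}, 4.5.4, and \cite{AF}. View categories as complete Segal
spaces in the topos $\cP(\Delta)$. There $D$ is the colimit of its simplices, and
$C$ is the colimit of the $\sigma^*C$. Let $X\to D$ be the colimit in $\cP(\Delta)$ of the
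$\cL(\sigma^*C)\to[n]$. By the claim and by descent (\cite{L.T}, 6.1.3.9), one has
$\sigma^*X=\cL(\sigma^*C)$ for all $\sigma$. The Segal and completeness conditions for $X$
over $D$ are unique lifting properties for maps whose targets are simplices. They can
therefore be checked on the $\sigma^*X$. So $X$ is a category, and it is the colimit of the
$\cL(\sigma^*C)$ in $\Cat_\infty$. Each marked arrow of $C$ is equivalent to one in a fiber,
whence $X=\cL(C)$.

Thus $\theta_g$ is an equivalence when $g$ is a simplex. For general $g$ the functor $f'$
also satisfies (L1)--(L3), so $\theta_g$ is an equivalence over each simplex of $D'$, and
hence an equivalence. The last assertion of the theorem follows from \ref{lem:step}(4) and
\ref{sss:translate}. \qed

\subsection{Key lemma}

A functor is a {\sl universal localization} if each of its base changes is a localization
with respect to the arrows it inverts.

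\begin{crl}\label{crl:key}
A functor $f:C\to D$ is a universal localization if and only if $C_\sigma$ is weakly
contractible for all simplices $\sigma$ of dimension $\le1$, and $|C_\sigma|$ is acyclic for
all $\sigma$.
\end{crl}
\begin{proof}
Mark the arrows inverted by $f$. Either of the two conditions gives $B_d=*$ for all $d$, so
$E_\sigma=|C_\sigma|$. By \ref{lem:step}(4), either of them also gives $E_\alpha=*$ for all
arrows $\alpha$. The pushout of (\ref{eq:span}) for a $2$-simplex is then the suspension of
$|C_\sigma|$, which is contractible if and only if $|C_\sigma|$ is acyclic. So (F1) and (F2)
together say that all $|C_\sigma|$ are acyclic.

If they hold, $\cL(C)\to D$ has trivial fibers and bimodules, so it is an equivalence. By
\ref{crl:flat} the same is true after each base change. Conversely, if $f$ is a universal
localization, then all $\theta_g$ in \ref{thm:fiber}(a) are equivalences and $\cL(f)=\id_D$ is
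flat. So (F1) and (F2) hold by \ref{crl:flat}.
\end{proof}

No part of this criterion can be improved, even for finite posets.

\begin{exm}\label{exm:key}
Let $n\ge0$ and let $Q$ be a poset, possibly empty. Let $C$ be the poset of proper nonempty
subsets of $[n]$, with $Q$ adjoined above all of them. Define $f:C\to[n]$ to be the maximum
on subsets and $n$ on $Q$.

If $\sigma:[r]\to[n]$ is not surjective, $C_\sigma$ has an initial object, namely
$j\mapsto\{\sigma(0),\dots,\sigma(j)\}$. If $\sigma$ is surjective, a section has to take the
value $\{0,\dots,i\}$ over each $i<n$, and values in $Q$ over $n$. Then $C_\sigma$ is the poset
of chains of a fixed length in $Q$, so $|C_\sigma|\simeq|Q|$. Finally, $|C|$ is the join of
$S^{n-1}$ and $|Q|$. We draw three conclusions.
\begin{itemize}
\item Let $n\ge2$, and let $|Q|$ be acyclic but not contractible, for instance a
triangulated Poincar\'e sphere with an open ball removed. Then $f$ is a universal
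localization which does not satisfy the hypothesis of \cite{H.L}, 1.3.6.
\item Let $Q=\emptyset$. Then $C_\sigma$ is weakly contractible whenever $\dim\sigma<n$. But
$|C|=S^{n-1}$ is not contractible, so $f$ is not a localization.
\item Let $n\le1$, and let $|Q|$ be acyclic but not contractible. Then all $|C_\sigma|$ are
acyclic, but $f$ is not a localization, by \ref{lem:step}(4) if $n=1$.
\end{itemize}
\end{exm}

\section{Families over a marked base}
\label{sec:marked}

We now consider $\theta_g$ for all functors $g$ of marked categories. Even if the base is
unmarked, this forces the localized family to be flat. A new feature is that a flat family
determines its fibers along $\cL(D)$ only up to retracts.

\subsection{}
\label{ss:marked}
Let $f:(C,V)\to(D,W)$ be any functor of marked categories. Conditions (F1) and (F2) involve
only the $\sigma^*C$, so they make sense for $f$. We add two conditions, to hold for each
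marked arrow $w:d\to d'$.
\begin{itemize}
\item[(W1)] Each marked arrow of $C$ over $w$ becomes both cartesian and cocartesian in
$\cL(w^*C)\to[1]$.
\item[(W2)] Each object of $B_d$ is a retract of the source of a marked arrow over $w$. Each
object of $B_{d'}$ is a retract of the target of such an arrow.
\end{itemize}
Recall that $w^*C$ is the base change to $[1]^\flat$. Thus (W1) says that the point of
$E_w(c,c')$ given by a marked arrow $c\to c'$ corepresents $E_w(c,-)$ and represents
$E_w(-,c')$.

\begin{dfn}
The functor $f$ is {\sl sharp} if $\theta_g$ is an equivalence for each
$g:(D',W')\to(D,W)$.\footnote{The term is borrowed from Hopkins and Rezk \cite{Re}.}
\end{dfn}

\begin{thm}\label{thm:marked}
For a functor $f:(C,V)\to(D,W)$ the following are equivalent.
\begin{itemize}
\item[(a)] The functor $\theta_g$ is fully faithful for each $g:(D',W')\to(D,W)$.
\item[(b)] Conditions {\rm(F1), (F2), (W1), (W2)} hold.
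\end{itemize}
In this case $\cL(f)$ is flat, and each object in the target of $\theta_g$ is a retract of an
object in its image. If all $B_d$ are idempotent complete, {\rm(a)} and {\rm(b)} hold if and
only if $f$ is sharp.
\end{thm}

The proof is given in \ref{ss:proof-marked}. The exact criterion of sharpness for arbitrary
fibers is in \ref{sss:monodromy}.

\subsection{Descent for flat functors}

A full subcategory $X\subset\wh X$ over $D$ is called {\sl fiberwise dense} if, for each $d$,
every object of $\wh X_d$ is a retract in $\wh X_d$ of an object of $X_d$.

\begin{lem}\label{lem:dense}
\begin{itemize}
\item[(1)] Each $X\to D$ is fiberwise dense in some $\wh X\to D$ with idempotent complete
fibers.
\item[(2)] If $X\subset\wh X$ is fiberwise dense, $X$ is flat if and only if $\wh X$ is.
\item[(3)] In this case, for any collection $U$ of arrows in $X$, the functor
$\cL(X,U)\to\cL(\wh X,U)$ is fully faithful.
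\end{itemize}
\end{lem}
\begin{proof}
(1) Apply idempotent completion to $X\to D$ and pull the result back to $D$. The fibers are
idempotent complete, being limits of idempotent complete categories. Let $\wh X$ be the full
subcategory of fiberwise retracts of objects of $X$.

(2) Restriction $\cP(\wh X_d)\to\cP(X_d)$ is an equivalence (\cite{L.T}, 5.1.4.9), so tensor
products over $X_d$ and over $\wh X_d$ agree. Therefore the composition maps of
\ref{sss:flat} for $\wh X$ restrict to those for $X$, and their other components are retracts
of these.

(3) Restriction $\cP(\wh X)\to\cP(X)$ is an equivalence. It identifies the presheaves inverting
$U$. So the functor in question induces an equivalence of presheaf categories, and is fully
faithful by the Yoneda lemma.
\end{proof}

\begin{lem}\label{lem:descent}
Let $X\to D$ be flat with idempotent complete fibers. Assume that $w^*X\simeq X_d\times[1]$
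over $[1]$ for each $w:d\to d'$ in $W$. Then $X=D\times_{\cL(D)}Y$ for a flat functor
$Y\to\cL(D)$.
\end{lem}
\begin{proof}
By \cite{AF}, Main Theorem 1, flat functors are classified by a Segal space $\Corr$. Its
objects are categories, its arrows are bimodules, and the composition is the tensor product.
Let $\Corr'$ be the full Segal subspace spanned by the idempotent complete categories.

We claim that $\Corr'$ is complete.\footnote{This is part of a problem posed in the
introduction of \cite{AF}.} An invertible bimodule gives an equivalence of presheaf
categories. The latter preserves the completely compact objects, which are the retracts of
representables (\cite{L.T}, 5.1.6.8), that is, the representables. So the invertible arrows of
$\Corr'$ are the cartesian fibrations over $[1]$ classified by equivalences. By straightening,
their space is equivalent to the space of objects of $\Corr'$.

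Thus $X$ is classified by a functor from $D$ to the category $\Corr'$. It inverts $W$, so it
factors through $\cL(D)$.
\end{proof}

\begin{lem}\label{lem:total}
Let $Y\to\cL(D)$ be flat and $X=D\times_{\cL(D)}Y$. Let $U$ be a collection of arrows of $X$
lying over $W$. Assume that, for each $w:d\to d'$ in $W$, the arrows of $U$ over $w$ are
cocartesian in $w^*X=X_d\times[1]$, and that each object of $X_d$ is a retract of the source
of one of them. Then $Y=\cL(X,U)$.
\end{lem}
\begin{proof}
The category $\cL(D)$ is the pushout of $D\leftarrow\coprod_w[1]\to\coprod_w[0]$. By flatness,
$Y$ is the pushout of
$$X\longleftarrow\coprod_wX_d\times[1]\longrightarrow\coprod_wX_d.$$
So $Y$ is the localization of $X$ at the arrows $(x,0)\to(x,1)$ of the various $w^*X$. Each
arrow of $U$ is equivalent to one of these, and each of these is a retract of an arrow of $U$.
Hence the two collections are inverted by the same functors.
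\end{proof}

\subsection{Proof of \ref{thm:marked}}
\label{ss:proof-marked}

\subsubsection{The conditions are sufficient}
\label{sss:sufficient}
Let $X\to D$ be the localization of $C$ at the marked arrows lying over equivalences. By
\ref{crl:flat}, it is flat and its formation commutes with base change. We keep the letter $V$
for the image of $V$ in $X$, so that $\cL(C)=\cL(X,V)$. Choose $\wh X$ as in
\ref{lem:dense}(1); it is flat by \ref{lem:dense}(2).

Let $w:d\to d'$ be marked. By (W1), the arrows of $V$ over $w$ are cartesian and cocartesian in
$w^*X$, and therefore in $w^*\wh X$. By (W2), for each $x\in\wh X_d$ the functor $\Map(x,-)$ on
$\wh X_{d'}$ is a retract of a corepresentable one, and hence corepresentable. So $w^*\wh X$ is a
cocartesian fibration and, dually, a cartesian one. It describes an adjunction between
$\wh X_d$ and $\wh X_{d'}$. The unit is an equivalence at the source of each arrow of $V$ over
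$w$, and the counit is one at its target. By (W2) they are equivalences everywhere. Thus
$w^*\wh X\simeq\wh X_d\times[1]$.

By \ref{lem:descent} and \ref{lem:total}, $Y=\cL(\wh X,V)$ is flat over $\cL(D)$, and
$\wh X=D\times_{\cL(D)}Y$. By \ref{lem:dense}(3), $\cL(C)$ is a full subcategory of $Y$. It is
fiberwise dense, as it contains each $B_d\subset\wh X_d=Y_d$. So $\cL(f)$ is flat.

Now let $g:(D',W')\to(D,W)$, and put $Y'=Y\times_{\cL(D)}\cL(D')$. The marked arrows of $C'$ over
$w'\in W'$ are the marked arrows of $C$ over $g(w')$. So \ref{lem:total} applies to $Y'$ and to
its base change $\wh X\times_DD'$. As before, $\cL(C')$ is a fiberwise dense full subcategory of
$Y'$. Its inclusion factors as
$$\cL(C')\xrightarrow{\ \theta_g\ }\cL(C)\times_{\cL(D)}\cL(D')\subset Y'.$$
This proves (a) and the assertion about retracts. If all $B_d$ are idempotent complete, then
$X=\wh X$ and $\cL(C')=Y'$, so $f$ is sharp.

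\subsubsection{Necessity of (F1) and (F2)}
Assume (a). It is inherited by all base changes of $f$, since a functor is fully faithful if its
composition with a fully faithful functor is. So here we may assume that $D$ is unmarked. For
unmarked $D'$ the functor $\theta_g$ is essentially surjective, hence an equivalence. By
\ref{crl:flat} it remains to prove that $\cL(f)$ is flat, and for this we may take $D=[2]$.

Let $Z$ be the poset $0\to1\leftarrow1'\to2$ with the middle arrow marked. It maps to $[2]$, with
$1'\mapsto1$, and $\cL(Z)=[2]$. In $\cP(\Delta)$ the poset $Z$ is the union of its three edges.
Therefore $C\times_{[2]}Z$ is glued from $C|_{01}$, $C_1\times[1]^\sharp$ and $C|_{12}$, and its
localization is
$$\cL(C|_{01})\sqcup^{B_1}\cL(C|_{12})=\cL(C)|_{01}\sqcup^{B_1}\cL(C)|_{12}.$$
The functor from this pushout to $\cL(C)$ is essentially surjective, and it is fully faithful by
(a). So $\cL(f)$ is flat.

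\subsubsection{Necessity of (W1) and (W2)}
We may assume that $D=[1]^\sharp$, with the arrow $w:0\to1$. Condition (a) for
$[1]^\flat\to[1]^\sharp$ says that $\cL(w^*C)$ is a full subcategory of $\cL(C)\times[1]$. A marked
arrow over $w$ projects to an equivalence in $\cL(C)$, so it is cartesian and cocartesian. This
is (W1).

Let $\Lambda$ be the poset $0\to1\leftarrow0'$. Consider the base change $C'$ along the map
$\Lambda^\sharp\to[1]^\sharp$ with $0'\mapsto0$. An object $x\in C_0$ has two copies $x,x'$ in
$C'$, over $0$ and $0'$. By (a), $\cL(C')\to\cL(C)$ is fully faithful, so $x$ and $x'$ become
equivalent in $\cL(C')$.

Define a functor $F$ from $C'$ to sets. For $c$ over $0$, let $F(c)$ be obtained from
$\Hom_{\Ho(B_0)}(x,c)$ by adjoining a base point and identifying with it all maps which factor
through the source of a marked arrow over $w$. On the other two fibers let $F$ be a point. This
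is a functor, as no arrow enters the fiber over $0$ from outside, and it inverts all marked
arrows. Hence $F(x)\simeq F(x')$ is a point. So $\id_x$ factors through the source of a marked
arrow over $w$. This is the first half of (W2). The second half is dual. \qed

\subsection{Retracts}

\subsubsection{}
\label{sss:monodromy}
Assume \ref{thm:marked}(b), and let $Y$ be as in \ref{sss:sufficient}. Its fiber $Y_d$ is the
idempotent completion of $B_d$. An equivalence $\phi:d\to d'$ in $\cL(D)$ induces an equivalence
$\phi_!:Y_d\to Y_{d'}$. To compute it, write $\phi$ as a zigzag and take the tensor product of the
corresponding bimodules $E_\alpha$ and $E_w^{-1}$.

The fiber of $\cL(C)\subset Y$ at $d'$ is the union of all the $\phi_!(B_d)$. The fully faithful
functors $\theta_g$ are all essentially surjective precisely when this fiber is $B_{d'}$ for each
$d'$. Therefore,
\begin{quote}
{\sl $f$ is sharp if and only if it satisfies \ref{thm:marked}{\rm(b)} and
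$\phi_!(B_d)\subset B_{d'}$ for each equivalence $\phi:d\to d'$ in $\cL(D)$.}
\end{quote}
Call $f$ {\sl locally sharp} if its base changes to all $[n]^\flat$ and to $[1]^\sharp$ are sharp.
By the above, this means that \ref{thm:marked}(b) holds and $w_!(B_d)=B_{d'}$ for all marked
$w:d\to d'$. Call an arrow of $\Ho(\cL(D))$ a {\sl marked zigzag} if it is a composition of marked
arrows and their inverses.

\begin{prp}\label{prp:local}
All locally sharp functors to $(D,W)$ are sharp if and only if each isomorphism in $\Ho(\cL(D))$
between objects of $D$ is a marked zigzag.
\end{prp}
\begin{proof}
The ``if'' part follows from \ref{sss:monodromy}. Conversely, let $\psi:a\to b$ be an isomorphism
which is not a marked zigzag. Let $\Ret$ be the category with two objects $r,s$, generated by
$i:r\to s$ and $p:s\to r$ with $pi=\id$. Let $Y\to\cL(D)$ be the cocartesian fibration classified by
$$d\mapsto\Hom_{\Ho(\cL(D))}(a,d)\times\Ret.$$
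Let $C$ be the full subcategory of $D\times_{\cL(D)}Y$ obtained by removing the objects $(\phi,r)$
for which $\phi$ is not a marked zigzag. Mark the arrows of $C$ which lie over $W$ and become
equivalences in $Y$.

Only equivalences are marked in the fibers, and $C\to D$ is flat by \ref{lem:dense}(2). So (F1)
and (F2) hold. For $w\in W$, an arrow $\phi$ is a marked zigzag if and only if $w\phi$ is. Hence
$w^*C=C_d\times[1]$, and the marked arrows over $w$ are the cocartesian ones. Thus $C\to D$ is
locally sharp. By \ref{lem:total}, $Y$ is the category considered in \ref{sss:monodromy}. But
$\psi_!(\id_a,r)=(\psi,r)$ does not belong to $C_b$, so $C\to D$ is not sharp.
\end{proof}

\begin{exm}
The condition of \ref{prp:local} can fail for a saturated marking on a finite category. Let $D$ be
the full subcategory of $\Ret\times\Lambda$ obtained by removing $(r,1)$. Mark the arrows whose
projection to $\Ret$ is invertible. In $\Ho(\cL(D))$ the objects $(r,0)$ and $(r,0')$ split the same
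idempotent of $(s,0)\simeq(s,1)\simeq(s,0')$, so they are isomorphic. But the only marked arrow
starting or ending at $(r,0)$ is the identity.
\end{exm}

\section{Cocartesian localizations}
\label{sec:coc}

\subsection{}
Let $f:(C,V)\to(D,W)$ be any functor of marked categories. We say that an arrow $\alpha:d\to d'$ of
$D$ {\sl has a derived functor} if $\cL(\alpha^*C)\to[1]$ is a cocartesian fibration. By
\ref{lem:step}(4) this means that
$$E_\alpha(x,y)=B_{d'}(\Left\alpha_!(x),y)$$
for a functor $\Left\alpha_!:B_d\to B_{d'}$. If $\alpha^*C$ is itself cocartesian, this is Hinich's
definition of the left derived functor of $\alpha_!$, see \cite{H.D}, 2.3. An arrow $c\to c'$ of $C$
over $\alpha$ induces an arrow $\Left\alpha_!(c)\to c'$ in $B_{d'}$.

\begin{thm}\label{thm:coc}
The following are equivalent.
\begin{itemize}
\item[(a)] For each base change $f':C'\to D'$ of $f$, the functor $\cL(f')$ is a cocartesian
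fibration, and the map from $\cL(C'_d)$ to its fiber at $d$ is an equivalence for all $d\in D'$.
\item[(b)] $f$ is sharp and $\cL(f)$ is a cocartesian fibration.
\item[(c)] The following three conditions hold.
\begin{itemize}
\item[1.] Each arrow of $D$ has a derived functor.
\item[2.] $f$ satisfies {\rm(F1)} and {\rm(F2)}.
\item[3.] For each marked $w:d\to d'$, the functor $\Left w_!$ is an equivalence, each marked arrow
$c\to c'$ over $w$ induces an equivalence $\Left w_!(c)\to c'$, and each object of $B_d$ is a retract
of the source of such an arrow.
\end{itemize}
\end{itemize}
In this case $\cL(f)$ is classified by a functor $\cL(D)\to\Cat_\infty$ carrying $d$ to $B_d$ and
$\alpha$ to $\Left\alpha_!$.
\end{thm}

\begin{proof}
{\sl (c) implies (b).} Let $X\to D$ be as in \ref{sss:sufficient}. By \ref{crl:flat} it is flat, and
its formation commutes with base change. It is locally cocartesian by condition 1, hence
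cocartesian. By condition 3 its classifying functor inverts $W$. So $X=D\times_{\cL(D)}Y$ for a
cocartesian fibration $Y\to\cL(D)$, and \ref{lem:total} gives $\cL(C)=Y$. For any $g$ the same lemma
gives $\cL(C')=Y\times_{\cL(D)}\cL(D')$. This proves (b) and the last assertion.

{\sl (b) implies (c).} For each arrow $\alpha$, the category $\cL(\alpha^*C)$ is a base change of
$\cL(f)$. So $\Left\alpha_!$ exists, and it is an equivalence if $\alpha$ is marked. The rest follows
from \ref{thm:marked}.

{\sl (b) implies (a)}, since $\cL(f')$ is then a base change of $\cL(f)$ and $f'$ is sharp.

{\sl (a) implies (b).} Fix $g:(D',W')\to(D,W)$. Let $h:C'\to C$ be the projection. Consider the
cocartesian fibration over $[1]$ classified by $g$,
$$\Cyl(g)=(D'\times[1])\sqcup^{D'\times\{1\}}D,$$
and mark in it just the marked arrows of its two fibers. The base change of $f$ along the projection
$\Cyl(g)\to D$ is $\Cyl(h)\to\Cyl(g)$. By the pushout formula, its localization is
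$$p:\Cyl(\cL(h))\longrightarrow\Cyl(\cL(g)).$$
By (a), $p$ is a cocartesian fibration, so it is flat. Also by (a), for $b\in D'$ the functor $\cL(h)$
identifies the fiber of $\cL(f')$ at $b$ with the fiber of $\cL(f)$ at $g(b)$. In particular, $\theta_g$
is essentially surjective.

Let $\alpha:a\to b$ be an arrow of $\cL(D')$, and let $e:b\to g(b)$ be the canonical arrow of the
cylinder. The bimodule $M_e$ of $p$ is the one given by the above equivalence of fibers. Therefore the
equivalence $M_\alpha\otimes M_e\to M_{e\alpha}$ says that, for $x$ over $a$ and $y$ over $b$, the map
$$\Map^\alpha_{\cL(C')}(x,y)\longrightarrow\Map^{g(\alpha)}_{\cL(C)}(hx,hy)$$
between the spaces of arrows over $\alpha$ and over $g(\alpha)$ is an equivalence. So $\theta_g$ is
fully faithful.
\end{proof}

\subsection{Special cases}

\subsubsection{Cocartesian fibrations}
If $f$ is a cocartesian fibration, it is flat. By \ref{crl:flat} and the Yoneda lemma, given
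condition 1 of \ref{thm:coc}(c), condition 2 says that the canonical maps
\begin{equation}\label{eq:compose}
\Left\beta_!\circ\Left\alpha_!\longrightarrow\Left(\beta\alpha)_!
\end{equation}
are equivalences. For an unmarked base, condition 3 is automatic and we recover \cite{H.D}, 4.5.4.

Under the hypotheses of \cite{H.L}, 2.1.4, conditions 1 and 2 hold by \ref{exm:lcc}. Each object is the
source of a marked cocartesian lifting of $w$. Since the marking there is saturated, each marked arrow
over $w$ is such a lifting followed by a marked arrow in the fiber. This gives condition 3. The same
argument works when $f$ is only locally cocartesian, provided that the maps
$(\beta\alpha)_!c\to\beta_!\alpha_!c$ are marked.

\begin{exm}
Let $C\to D$ be the Grothendieck construction of a diagram of model categories and left Quillen
functors. Assume that $W$ is carried to Quillen equivalences. The derived functors with respect to the
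weak equivalences exist by \cite{H.D}, 4.4. The maps (\ref{eq:compose}) are equivalences, as one sees on
cofibrant objects. Mark an arrow $c\to c'$ over $w\in W$ if it induces an equivalence
$\Left w_!(c)\to c'$. These are the weak equivalences used by Harpaz and Prasma \cite{HP}. The
cocartesian liftings of $w$ with cofibrant source are marked, so condition 3 holds.

Thus $\cL(C)\to\cL(D)$ is a cocartesian fibration whose fibers are the $\infty$-categories underlying the
given model categories, and its formation commutes with every base change. No model structure on $D$ is
required. The transport functors need not preserve the markings here, and a cocartesian lifting of a
marked arrow need not be marked.
\end{exm}

\end{document}
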